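\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{The Smoluchowski--Kramers limit in a varying magnetic field without regularization}
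\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the small mass limit for a charged particle moving in the plane under a nonconstant magnetic field and a white noise, with no friction and no smoothing of the noise. The fast motion is then the full magnetic flow, a Hamiltonian system with two degrees of freedom, and we assume neither integrability nor ergodicity. Suppose that the particle starts on a level curve of the field that satisfies a twist condition; for analytic fields this covers almost every starting point. We prove that the joint law of position and momentum converges in total variation at every positive time, to a limit that depends on the initial data only through that curve. The limit is governed by a continuous Markov process on a quotient of the phase space, in which every zone of an energy level that is not cut by invariant tori becomes a single point. The main tool is a De Giorgi estimate with constants independent of the mass, whose cut-off functions are built from KAM tori.
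\end{abstract}

\section{Introduction}

Let $q_\mu(t)\in\R^2$ be the position of a charged particle of mass $\mu$, subject to a force $b$, to a magnetic field of intensity $\la>0$ orthogonal to the plane, and to a white noise:
\begin{equation}\label{main}
\left\{\begin{array}{l}
\mu\,\ddot q_\mu=b(q_\mu)-\la(q_\mu)A\dot q_\mu+\sigma(q_\mu)\,\dot w,\\[1mm]
q_\mu(0)=q_0,\qquad \dot q_\mu(0)=p_0,
\end{array}\right.
\qquad A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Here $w$ is a planar Brownian motion. We ask whether the law of $q_\mu(t)$ has a limit as $\mu\to0$, and what that limit is.

\medskip

If $\la A$ is replaced by a friction matrix with positive definite symmetric part, then $q_\mu$ converges to the solution of a first order stochastic equation \cite{Fr,HMVW}. The Lorentz force dissipates no energy, so these results do not apply to \eqref{main}, and the problem has been studied after a regularization. For a constant field, Cerrai and Freidlin \cite{CF} either add a friction or smooth the noise, let the mass go to zero, and only then remove the regularization. Lee \cite{Lee} treats a variable field with smoothed noise. Cerrai, Wehr and Zhu \cite{CWZ}, whose paper is our starting point, treat a variable field with a friction $\epsilon$. Letting first $\mu\to0$ and then $\epsilon\to0$, they obtain a diffusion on the graph $\Gamma$ whose points are the connected components of the level sets of $\la$. To our knowledge, no limit theorem is available for equation \eqref{main} itself when $\la$ is not constant.

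The difficulty becomes visible in terms of the momentum $u_\mu=\mu\dot q_\mu$. The process $x_\mu=(q_\mu,u_\mu)$ solves
\begin{equation}\label{sde}
dq_\mu=\frac1\mu\,u_\mu\,dt,\qquad
du_\mu=-\frac1\mu\,\la(q_\mu)Au_\mu\,dt+b(q_\mu)\,dt+\sigma(q_\mu)\,dw .
\end{equation}
Without friction the momentum becomes of order one, and so does the Larmor radius. The fast motion is therefore the whole magnetic flow
\begin{equation}\label{flow}
\dot q=u,\qquad \dot u=-\la(q)Au
\end{equation}
in $\R^4$. In such a system one expects Cantor families of invariant tori, interlaced with chaotic zones whose ergodic properties are not known.

Averaging theorems of Freidlin--Wentzell type \cite{FW,FW04,DK,BR} start from an explicit description of the slow variables, which is not available here. There is also an $L^2$ theory for elliptic diffusions with a large incompressible drift, in which the limit is given by the Dirichlet form restricted to $H^1$ first integrals; see \cite{BGW,BHN,CKRZ}, and \cite{FS} for the convergence of resolvents. That theory concerns initial laws with a density. In \eqref{main}, on the contrary, the initial momentum $\mu p_0$ tends to zero. In the limit the process starts from a single point of the plane $\{u=0\}$, which has codimension two and consists of equilibria of \eqref{flow}.

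\medskip

In this paper we show that the limit exists nevertheless. We assume that the coefficients are smooth, that $b$ and $\sigma$ are bounded, that the noise is nondegenerate, and that $\la$ is asymptotically homogeneous at infinity. Suppose that $q_0$ lies on a regular level curve $C$ of $\la$ at which
\[\frac{d}{dz}\Big(z^3\oint_{C(z)}\frac{dl}{|\nabla\la|}\Big)\neq0,\]
where $C(z)$ is the nearby curve of level $z$. When $\la$ is real analytic, this is true for almost every $q_0$. Our main result, Theorem \ref{thm:main}, states that
\[\lim_{\mu\to0}\big\|\,\mathrm{Law}\big(q_\mu(t),\mu\dot q_\mu(t)\big)-\rho_t(x)\,dx\,\big\|_{TV}=0\qquad\text{for every }t>0.\]
The density $\rho_t$ is the unique solution, issued from $C\times\{0\}$, of the Fokker--Planck equation projected on the Sobolev first integrals of \eqref{flow}. Moreover, the slow component of $x_\mu$ converges to a Markov process $Y$ with continuous paths, and $Y$ determines the limits of the time integrals of all bounded functions of $x_\mu$. By Theorem \ref{thm:zones}, the density $\rho_t$ is constant on every zone of an energy level that is not cut by invariant tori, whether or not the flow is ergodic there. The graph $\Gamma$ thus has a different role than in \cite{CWZ}: its points label entrance laws of $Y$.

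The core of the proof is an oscillation estimate near $C\times\{0\}$ for the Kolmogorov equation of \eqref{sde}, with constants independent of $\mu$ (Section \ref{sec:osc}). An ordinary cut-off function would produce errors of order $1/\mu$, so the cut-offs must be exact first integrals, at every small scale. We build them in Section \ref{sec:kam} from the KAM tori near the level curves of $\la$. Such tori have been used to confine particles since Arnold \cite{Ar}; see \cite{Ca,AB}. Functions that are flat on the gaps between invariant tori are familiar in plasma physics \cite{Gr}, and KAM tori are applied to anisotropic heat conduction in \cite{DGG}. Our second ingredient is a Poincar\'e--Sobolev inequality on thin tubes around $C\times\{0\}$, which comes from the shear of the flow. Section \ref{sec:av} adapts the $L^2$ theory to \eqref{sde}, and Section \ref{sec:sk} contains the main theorem.

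We do not treat initial positions on the exceptional level curves, where $\nabla\la$ or the twist vanishes. Also, the limit is characterized by a variational equation rather than by explicit coefficients.

\section{The problem in momentum variables}

The following assumptions are in force throughout.

\begin{Hypothesis}\label{H1}
The maps $b:\R^2\to\R^2$ and $\sigma:\R^2\to\R^{2\times2}$ are bounded and of class $C^\infty$, and the eigenvalues of $a:=\sigma\sigma^\star$ are bounded below by some $a_0>0$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
The function $\la$ is of class $C^\infty$ and $\inf\la>0$. For some $m>0$, the functions $\la_R(q)=R^{-m}\la(Rq)$ converge in $C^\infty_{loc}(\R^2\setminus\{0\})$, as $R\to\infty$, to a positive function $\la_\infty$.
\end{Hypothesis}

For instance, $\la$ can be any positive nonconstant polynomial whose leading homogeneous part vanishes only at the origin.

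We write $x=(q,u)$. The generator of \eqref{sde} is $L_\mu=\mu^{-1}X+\cD$, where
\[X=\langle u,\nabla_q\rangle-\la(q)\langle Au,\nabla_u\rangle,\qquad
\cD=\tfrac12\dv_u\big(a(q)\nabla_u\,\cdot\,\big)+\langle b(q),\nabla_u\rangle .\]
The flow $\phi_s$ of $X$ preserves Lebesgue measure and the energy $H=|u|^2/2$. A {\em first integral} is a function that is constant along its orbits.

Since $XH=0$, It\^o's formula bounds $\E\sup_{t\le T}|u_\mu(t)|^2$ uniformly in $\mu$, so \eqref{sde} has a unique global solution. The same holds for the diffusion generated by the formal adjoint $L_\mu^\star$, which is obtained by changing the signs of $X$ and $b$. All the vector fields in \eqref{sde} are divergence free, and the It\^o and Stratonovich forms agree. Hence the two diffusions preserve Lebesgue measure and are time reversals of each other with respect to it. We denote by $T^\mu_t$ the evolution of densities under \eqref{sde}. It is a strongly continuous contraction semigroup on $L^1(\R^4)$ and on $L^2(\R^4)$. By H\"ormander's theorem, $\partial_t-L_\mu$ and $1-L^\star_\mu$ are hypoelliptic, and $x_\mu(t)$ has a density for $t>0$.

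We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The letter $c$ denotes positive constants that may change from line to line and never depend on $\mu$.

The noise acts only on $u$, but the flow transfers regularity to $q$.

\begin{Lemma}\label{lem:frame}
For every bounded set $K\subset\R^4$ there are $s_0,c>0$ such that
\[|\nabla g|\circ\phi_{s_0}\le c\,\big(|\nabla_ug|\circ\phi_{s_0}+|\nabla_u(g\circ\phi_{s_0})|\big)\]
almost everywhere on any open subset of $K$ on which the weak derivatives on the right are square integrable.
\end{Lemma}

\begin{proof}
The $q$-component of $D\phi_s\,\partial_{u_i}$ is $s\,\partial_{q_i}+O(s^2)$, uniformly on $K$. For small $s_0>0$, the smooth vector fields $\partial_{u_i}$ and $(\phi_{s_0})_*\partial_{u_i}$, $i=1,2$, therefore form a uniformly nondegenerate frame on $\phi_{s_0}(K)$.
\end{proof}

A connected component $C$ of a level set of $\la$ that contains no critical point is a smooth Jordan curve. It belongs to a family of such curves $C(z)\subset\{\la=z\}$.

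\begin{Definition}
We call $C$ a {\em twist curve} if $N'(\la(C))\ne0$, where
\[N(z)=z^3\oint_{C(z)}\frac{dl}{|\nabla\la|}.\]
\end{Definition}

These are the non-resonant circles of \cite{AB}. The argument in the second half of the next proof appears in \cite[Section 2]{AB}.

\begin{Lemma}\label{lem:generic}
The curve $\{\la_\infty=1\}$ is a twist curve of $\la_\infty$. If $\la$ is real analytic, almost every point of $\R^2$ lies on a twist curve of $\la$.
\end{Lemma}

\begin{proof}
The function $\la_\infty$ is homogeneous of degree $m$. So it has no critical points, and the area of $\{\la_\infty<z\}$ is $cz^{2/m}$. By the coarea formula $N(z)=cz^{2+2/m}$, which proves the first claim. The twist condition is open and invariant under scaling, so all sufficiently high level sets of $\la$ are twist curves.

If $\la$ is analytic, it has finitely many critical values, and the corresponding level sets are null. The regular curves form countably many maximal families $C(z)$, and $N$ is analytic along each of them. Followed outwards, a family either reaches infinity, or accumulates at a critical point while its diameters stay bounded below. In the second case the period $\oint dl/|\nabla\la|$ of the flow of $\nabla^\perp\la$ is unbounded. In both cases $N$ is not constant, so the zeros of $N'$ are isolated.
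\end{proof}

\section{First integrals of the magnetic flow}\label{sec:kam}

From now on $C$ is a twist curve, $\hat C=C\times\{0\}$, and $\T=\R/2\pi\mathbb Z$.

\subsection{A normal form}

We need a version of the classical guiding center normal form; compare \cite{Ca,RV}. We include the construction, because we shall use that it is uniform in $\la$.

\begin{Lemma}\label{lem:nf}
For every $n\geq 2$ there are smooth volume preserving coordinates $(\zeta,\varphi,I)\in\R^2\times\T\times\R$ near $\hat C$ with the following properties. We have $\{u=0\}=\{\zeta=0\}$ and $\hat C=\{\zeta=0,\,I=0\}$, the field $X$ is the canonical Hamiltonian vector field of $H$, and
\[H=h(I,J)+O(|\zeta|^{2n}),\qquad h(I,J)=J\ell(I)+O(J^2),\qquad J=|\zeta|^2/2 .\]
Here $h$ is smooth, $\ell>0$, $\ell'\neq0$ and $(1/\ell)''\ne0$.
\end{Lemma}

\begin{proof}
The system \eqref{flow} is canonical in the variables $q$ and
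\[\pi_1=u_1,\qquad \pi_2=u_2-\int_0^{q_1}\la(s,q_2)\,ds.\]
Put $y=(q_2,\pi_2)$. The plane $\{u=0\}$ is a graph $\{\pi_1=0,\ q_1=Z(y)\}$, on which $dy=\la\,dq$ as measures. The time-one map of the Hamiltonian $\pi_1Z(y)$ sends $\{q_1=\pi_1=0\}$ onto this graph. After composing with it, and with $\zeta=(q_1,\pi_1)$, we have $H=\frac12\langle B(y)\zeta,\zeta\rangle+O(|\zeta|^3)$, where $B$ is positive definite.

The linearization of $X$ at an equilibrium has eigenvalues $0,0,\pm i\la$, so $\det B=\la^2$. Thus $(B/\la)^{-1/2}$ is the exponential of a smooth traceless matrix, which corresponds to a Hamiltonian that is quadratic in $\zeta$. Its time-one map moves $y$ by $O(|\zeta|^2)$ and reduces $H$ to $\la J+O(|\zeta|^3)$. We now replace $y$ by action-angle variables $(\varphi,I)$ for $\la$, with $I=0$ on $C$ and $\la=\ell(I)$. Since $2\pi|dI/dz|=z\oint_{C(z)}dl/|\nabla\la|$, we have $|(1/\ell)'|=2\pi/N(\ell)$. The twist condition gives $(1/\ell)''\neq0$ near $I=0$.

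Let $\psi$ be the angle conjugate to $J$. For $k=3,\dots,2n-1$ in turn, let $G$ be the term of $H$ of degree $k$ in $\zeta$, and let $\bar G$ be its mean in $\psi$. Solve $\ell\,\partial_\psi S=G-\bar G$, with $S$ a homogeneous polynomial of degree $k$ in $\zeta$. The time-one map of $S$ replaces $G$ by $\bar G$, and otherwise changes only terms of higher degree. We arrive at
\[H=J\ell(I)+\sum_{2\le j<n}J^jG_j(\varphi,I)+O(|\zeta|^{2n}).\]
Finally, for $j=2,\dots,n-1$ in turn, solve $\ell'\partial_\varphi S_j=G_j-\fint G_j\,d\varphi$. The time-one map of $J^{j-1}S_j(\varphi,I)$ preserves $J$ and commutes with the rotations of $\zeta$. It replaces $G_j$ by its mean in $\varphi$, and otherwise changes only higher powers of $J$ and the remainder.
\end{proof}

We fix $n=900$ and write $\theta=(\varphi,\psi)$, $P=(I,J)$. In these variables, the derivatives of order $k$ of $H-h$ are $O(J^{n-k})$. The frequency ratio $\alpha=\partial_Ih/\partial_Jh$ equals $J\ell'/\ell+O(J^2)$, and
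\[\det D^2h=-(\ell')^2+O(J),\qquad \det D(\alpha,h)=-J\ell^2\,(1/\ell)''+O(J^2).\]
Hence, in a small neighborhood of $\hat C$,
\begin{equation}\label{nondeg}
|(D^2h)^{-1}|\le c,\qquad |\partial_J\alpha|\ge 1/c,\qquad |D(\alpha,h)^{-1}|\le c/J .
\end{equation}

The first of these bounds means that the flow shears along $\hat C$.

\begin{Lemma}\label{lem:shear}
Let $2^{-j-1}\le|u|\le2^{-j}$ and $s=4^j$, and suppose that the orbit of $x=(q,u)$ stays in a sufficiently small neighborhood of $\hat C$. Then the vector $\partial_\varphi$ at $\phi_s(x)$ can be written as $D\phi_s(x)e+e'$, with $|e|+|e'|\le c\,2^{-j}$.
\end{Lemma}

\begin{proof}
Along the orbit $J$ is comparable to $1/s$, so $P$ changes by $O(s^{1-n})$ in time $s$. In the variables $(\theta,P)$, the matrix of the linearized equation is therefore $\mathcal N+O(s^{2-n})$, where
\[\mathcal N=\begin{pmatrix}0&D^2h(P(x))\\0&0\end{pmatrix}.\]
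As $\mathcal N^2=0$, variation of constants gives $D\phi_s=1+s\mathcal N+O(s^{5-n})$. Let $e$ have $\theta$-component $0$ and $P$-component $s^{-1}(D^2h)^{-1}(1,0)$. Then all the components of $e$ and of $e'=\partial_\varphi-D\phi_se$ are $O(1/s)$. The Euclidean length of $\partial_J$ is $O(\sqrt s)$, and the other coordinate vectors are bounded.
\end{proof}

\subsection{Invariant cut-off functions}

We use the following special case of P\"oschel's theorem \cite[Theorem A]{Po}. Here $B_r$ is the disc of radius $r$ centered at the origin.

\begin{Theorem}[P\"oschel]\label{thm:kam}
For every $R_0$ there are $l\in\mathbb N$ and $c_0\geq1$ with the following property. Let $H^0(\xi)$ be a quadratic polynomial on $\R^2$ whose Hessian and inverse Hessian are bounded by $R_0$. Let $0<\gamma\le1/c_0$, and let $\tilde H(\theta,\xi)$ be smooth on $\T^2\times B_6$, with $\varepsilon:=\|\tilde H-H^0\|_{C^l}\le\gamma^2/c_0$. Then there is a $C^1$ map $\Phi:\T^2\times B_5\to\T^2\times\R^2$, with $\|\Phi-\mathrm{id}\|_{C^1}\le c_0\,\varepsilon\gamma^{-3}$, such that $\Phi(\T^2\times\{\xi\})$ is invariant under the Hamiltonian flow of $\tilde H$ whenever
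\begin{equation}\label{dioph}
|\langle k,\nabla H^0(\xi)\rangle|\ge\gamma|k|^{-2},\qquad k\in\mathbb Z^2\setminus\{0\}.
\end{equation}
\end{Theorem}

The constants do not depend on the linear part of $H^0$. Indeed, changing it amounts to translating the action domain, and the constants in \cite{Po} do not depend on that domain.

We now turn the adiabatic invariant $I$ into an exact first integral. Its gradient may be large in the gaps between the tori, but the gaps are very thin.

\begin{Proposition}\label{prop:Psi}
There are $r_0>0$ and a continuous first integral $\Psi$ on $\{|\zeta|<r_0,\ |I|<r_0\}$, of class $W^{1,72}$, such that $|\Psi-I|\le cJ$ and
\begin{equation}\label{gradPsi}
\int_{\{|\zeta|<r,\ |I|<r'\}}|\nabla\Psi|^{72}\,dx\le c\,r^2r',\qquad 0<r\le r'\le r_0 .
\end{equation}
\end{Proposition}

\begin{proof}
{\em Step 1: a local first integral.} Fix $P_*=(I_*,J_*)$, with $|I_*|$ and $J_*>0$ small, and put
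\[\gamma=J_*^{72},\qquad d=\gamma^4,\qquad P=P_*+d\,\xi .\]
In the variables $(\theta,\xi)$, the orbits of $X$ are those of the Hamiltonian $\tilde H=d^{-2}(H-h(P_*))$. Let
\[H^0(\xi)=d^{-1}\langle\nabla h(P_*),\xi\rangle+\tfrac12\langle D^2h(P_*)\xi,\xi\rangle .\]
Then $\|\tilde H-H^0\|_{C^l}\le c(d+d^{-2}J_*^n)\le cd$. By \eqref{nondeg}, Theorem \ref{thm:kam} applies and gives $\|\Phi-\mathrm{id}\|_{C^1}\le c\gamma$. So $\Phi^{-1}$ is defined on $\Omega_*=\T^2\times B_4$. Let $\xi'$ be its second component, and define on $\Omega_*$
\[\omega=\nabla h(P_*)+d\,D^2h(P_*)\,\xi',\qquad\tilde\alpha=\omega_1/\omega_2 .\]
Choose $c_1$, independent of $P_*$, such that $c_1\omega_2\ge1$, and consider the closed set
\[\mathcal C=\{z\in\R:\ |kz-j|\ge c_1d\gamma\,k^{-2}\ \text{ for all integers }k\ge1\text{ and }j\}.\]
If $\tilde\alpha(x)\in\mathcal C$, then $\xi'(x)$ satisfies \eqref{dioph}, and $\tilde\alpha$ is constant on the orbit of $x$. Along any other orbit segment in $\Omega_*$, the function $\tilde\alpha$ stays in one component of $\R\setminus\mathcal C$. Therefore
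\[S(x)=\int_{\alpha(P_*)}^{\tilde\alpha(x)}\mathbf 1_{\mathcal C}(z)\,dz\]
is a Lipschitz first integral on $\Omega_*$.

{\em Step 2: an invariant bump function.} We have $|\tilde\alpha-\alpha(P_*)|\le cd$. In an interval of length $2cd$, the complement of $\mathcal C$ has measure at most
\[c\sum_{k\ge1}(kd+1)\,d\gamma\,k^{-3}\le c\,d\gamma.\]
By the second bound in \eqref{nondeg}, the set $\Omega'_*=\{\tilde\alpha\notin\mathcal C\}$ then satisfies $|\Omega'_*|\le c\gamma|\Omega_*|$.

Let $M=D(\alpha,h)(P_*)$ and consider the $\R^2$-valued first integral
\[\hat P=P_*+M^{-1}\big(S,\ H-h(P_*)\big).\]
As a function of $P'=P_*+d\,\xi'$, the ratio $\tilde\alpha$ has bounded second derivatives and agrees with $\alpha$ to first order at $P_*$. We also have $|P'-P|\le cd\gamma$. Since the Euclidean gradients satisfy $|\nabla P|\le c$ and $|\nabla\theta|\le cJ_*^{-1/2}$, we have $|\nabla(P'-P)|\le c\gamma$ as well. Finally, $H-h(P_*)-\langle\nabla h(P_*),P-P_*\rangle$ is $O(d^2)$, with gradient $O(d)$. With $|M^{-1}|\le c/J_*$, these bounds give
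\[|\hat P-P|\le\frac{c\,d\gamma}{J_*}\le\frac d2,\qquad
|\nabla(\hat P-P)|\le\frac c{J_*}\big(\gamma+\mathbf 1_{\Omega'_*}\big).\]
By the choice of $\gamma$,
\begin{equation}\label{bump}
\int_{\Omega_*}|\nabla\hat P|^{72}\,dx\le c\,|\Omega_*| .
\end{equation}
The function $\chi_*=\chi(|\hat P-P_*|/d)$ equals $1$ where $|P-P_*|\le d$ and vanishes where $|P-P_*|\ge7d/2$. Extended by zero, it is a Lipschitz first integral on $\R^4$.

{\em Step 3: patching.} Take a maximal family of disjoint discs $B(P_i,d_i/4)$, with $d_i=J_i^{288}$ and with centers $P_i=(I_i,J_i)$ in a small rectangle $\{|I|<2r_0,\ 0<J<r_0^2\}$. The function $J^{288}$ has a small Lipschitz constant there. Hence the discs $B(P_i,d_i)$ cover the rectangle, the discs $B(P_i,4d_i)$ have bounded overlap, and any two of the latter that meet have comparable radii. With $\hat P_i$, $\chi_i$ and $\Omega_i$ as above, put
\[\Psi=\frac{\sum_iI_i\chi_i}{\sum_i\chi_i}\quad\text{on }\{J>0\},\qquad\Psi=I\quad\text{on }\{J=0\}.\]
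This is a continuous first integral, and $|\Psi-I|\le cJ^{288}$. On $\{J>0\}$ it is locally Lipschitz, and
\[|\nabla\Psi|\le\sum_i|I_i-\Psi|\,|\nabla\chi_i|\le c\sum_i|\nabla\hat P_i|\,\mathbf 1_{\Omega_i}.\]
Summing \eqref{bump} we obtain \eqref{gradPsi}. The set $\{J=0\}$ has codimension two, so it does not affect weak differentiability.
\end{proof}

Define
\[\dd=\big(2H/\ell(0)+\Psi^2\big)^{1/2},\qquad U_r=\{\dd<r\},\qquad V_r=\{|\zeta|^2+I^2<r^2\}.\]
The function $\dd$ is a first integral, and $\dd^2/(|\zeta|^2+I^2)\to1$ at $\hat C$. So, for all small $r$, the set $U_r$ is an open neighborhood of $\hat C$, it is invariant under $\phi_s$, and
\begin{equation}\label{tubes}
U_r\subset V_{\sqrt2\,r}\subset U_{2r},\qquad r^3/c\le|U_r|\le c\,r^3,\qquad\fint_{U_r}|\nabla\dd|^{72}\,dx\le c .
\end{equation}

The same construction gives cut-offs at infinity.

\begin{Corollary}\label{cor:infty}
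For all large $R$ there is a first integral $\eta_R:\{|u|<R\}\to[0,1]$, equal to $1$ for $|q|\le R/c$ and to $0$ for $|q|\ge cR$, such that
\[\int_{\{|u|<K\}}|\nabla_u\eta_R|^2\,dx\le c\,K^2R^{-2m},\qquad K\le R .\]
\end{Corollary}

\begin{proof}
The change of variables $q=Rq'$, $u=R^{m+1}u'$ takes the orbits for the field $\la$ to those for the field $\la_R$. By Lemma \ref{lem:generic}, the curves $\{\la_R=1\}$ converge to a twist curve of $\la_\infty$. After a modification away from that curve by a fixed cut-off, the fields $\la_R$ converge in $C^\infty(\R^2)$. The proof of Lemma \ref{lem:nf} consists of finitely many integrations, flows and applications of the implicit function theorem, so its output depends continuously on the field. Hence Proposition \ref{prop:Psi} gives first integrals $\Psi_R$, with $r_0$ and $c$ independent of large $R$.

Compose $\Psi_R$ with a fixed smooth monotone function that is constant on each side of $[-r_0/2,r_0/2]$. Choose it equal to $1$ on the inner side of the curve and to $0$ on the outer side, and extend the result by these constants to $\{|u'|<R^{-m}\}$. This defines $\eta_R$. By \eqref{gradPsi} and H\"older's inequality, the integral in the statement is at most $cR^2(KR^{-m-1})^2$.
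\end{proof}

\section{An oscillation estimate for small mass}\label{sec:osc}

In this section a {\em solution} is a bounded smooth solution of
\[\partial_tv=\mu^{-1}Xv+\cD v,\qquad 0<\mu\le1.\]
The radius $r$ ranges over a small interval $(0,r_1]$, and $c$ does not depend on $r$. With $\tau\in(0,1]$ to be fixed in the next lemma, we write
\[\cT_r=(-\tau r^2,0],\quad Q_r=\cT_r\times U_r,\quad
\langle g\rangle_r=\fint_{U_r}g\,dx,\quad\|g\|_{p,r}=\langle|g|^p\rangle_r^{1/p}.\]

\begin{Lemma}\label{lem:log}
There is $\tau$, independent of $r$ and $\mu$, such that every solution $0\le v\le1$ in $Q_{4r}$ satisfies
\begin{equation}\label{log}
\int_{\cT_r}\|\nabla_u\log(v+\delta)\|_{2,2r}^2\,dt\le c\log(2/\delta),\qquad0<\delta\le1,
\end{equation}
and, after replacing $v$ by $1-v$ if necessary,
\begin{equation}\label{mass}
|\{x\in U_r:\ v(t,x)\ge1/8\}|\ge|U_r|/c,\qquad t\in\cT_r .
\end{equation}
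\end{Lemma}

\begin{proof}
The function $g=\log(v+\delta)$ solves $\partial_tg=L_\mu g+\frac12\langle a\nabla_ug,\nabla_ug\rangle$. Let $\eta=\chi(\dd/r)$. Since $X\eta=0$, we have $\int\eta^2Xg\,dx=0$, and therefore
\[\frac d{dt}\int\eta^2g\,dx\ge\frac{a_0}4\int\eta^2|\nabla_ug|^2dx-c\int\big(|\nabla_u\eta|^2+\eta^2\big)dx .\]
By \eqref{tubes}, the last integral is at most $cr^{-2}|U_r|$. The oscillation of $g$ is at most $\log(2/\delta)$. This proves \eqref{log}, with $c$ independent of $\tau\le1$. The case $\delta=1$ gives
\begin{equation}\label{cacc}
\int_{\cT_r}\|\nabla_uv\|^2_{2,2r}\,dt\le c.
\end{equation}
Now let $\bar v(t)$ be the mean of $v(t,\cdot)$ with the weight $\chi(4\dd/r)$. The equation gives $|\bar v'(t)|\le cr^{-1}\|\nabla_uv\|_{2,r}$. By \eqref{cacc}, $\bar v$ varies by at most $c\sqrt\tau$ on $\cT_r$. Fix $\tau$ so that $c\sqrt\tau\le1/4$. We may assume $\bar v(0)\ge1/2$. Then $\bar v\ge1/4$ on $\cT_r$, which implies \eqref{mass}.
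\end{proof}

The next lemma is standard in kinetic theory; its use for subsolutions comes from \cite{PP,GIMV}. Let $\cK=\partial_s-\langle u,\nabla_q\rangle-\Delta_u+1$.

\begin{Lemma}\label{lem:kin}
Let $g$ and $F=(F_0,F_1)$ be square integrable on $(-\infty,s_1)\times\R^4$, with bounded supports.
\begin{enumerate}
\item If $\cK g=F_0+\dv_uF_1$, then $\|g\|_{L^2_sH_x^{1/4}}\le c\|F\|_{L^2}$.
\item If $g\ge0$ and $\cK g\le F_0+\dv_uF_1$, then $\|g\|_{L^2_sL_x^{16/7}}\le c\|F\|_{L^2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The semigroup $S_s$ of $\langle u,\nabla_q\rangle+\Delta_u$ is a convolution with a nondegenerate Gaussian, followed by a linear change of variables. The scaling $(s,q,u)\mapsto(k^2s,k^3q,ku)$ gives
\[\|S_s\|_{L^2\to H^{1/4}}+s^{1/2}\|S_s\dv_u\|_{L^2\to H^{1/4}}\le c\,(1+s^{-3/8}).\]
Duhamel's formula and Young's inequality prove the first claim. In the second case $g$ is bounded above by the Duhamel integral, because $S_s$ preserves positivity. It remains to use the embedding $H^{1/4}(\R^4)\subset L^{16/7}(\R^4)$.
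\end{proof}

The tube $U_r$ has width $r$ and length of order one. We now show that, for small mass, solutions satisfy on $U_r$ the Poincar\'e--Sobolev inequality of a ball of radius $r$, with only $\nabla_u$ on the right.

\begin{Proposition}\label{prop:PS}
Let $v_n$ be uniformly bounded solutions in $Q_{4r}$, with masses $\mu_n\to0$. Let $G:\R^3\to\R$ be Lipschitz, and $y_n=G(t,v_n,\dd)$. Then
\[\limsup_{n\to\infty}\fint_{\cT_r}\|y_n-\langle y_n\rangle_r\|^2_{4,r}\,dt\le c\,r^2\limsup_{n\to\infty}\fint_{\cT_r}\|\nabla_uy_n\|^2_{2,2r}\,dt,\]
where $c$ does not depend on $r$, on $G$ or on the sequence.
\end{Proposition}

\begin{proof}
{\em Step 1.} Let $g$ be a random bounded function on $U_{2r}$ such that $g\circ\phi_s$ has the same law as $g$, for every $s$. We claim that
\begin{equation}\label{stat}
\E\|g-\langle g\rangle_r\|_{4,r}^2\le c\,r^2\,\E\|\nabla_ug\|^2_{2,2r}.
\end{equation}
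We may assume that the right side is finite. The flow preserves $U_{2r}$ and its measure, so Lemma \ref{lem:frame} gives
\[\E\|\nabla g\|_{2,2r}^2\le c\,\E\|\nabla_ug\|^2_{2,2r}.\]
On the invariant set $U_{2r}\cap\{2^{-j-1}<|u|\le2^{-j}\}$, Lemma \ref{lem:shear} gives
\[|\partial_\varphi g|\circ\phi_s\le c\,2^{-j}\big(|\nabla(g\circ\phi_s)|+|\nabla g|\circ\phi_s\big),\qquad s=4^j .\]
This set is empty unless $2^{-j}\le cr$. We square, integrate, take expectations and sum over $j$, and obtain
\[\E\|\partial_\varphi g\|^2_{2,2r}\le c\,r^2\,\E\|\nabla g\|_{2,2r}^2 .\]
After a rescaling of $(\zeta,I)$, the set $V_{\sqrt2r}$ is the product of $\T$ and the unit ball of $\R^3$. The Poincar\'e--Sobolev inequality on this four-dimensional domain, together with \eqref{tubes}, gives
\[\|g-\langle g\rangle_r\|_{4,r}^2\le c\,\big(r^2\|\nabla g\|^2_{2,2r}+\|\partial_\varphi g\|_{2,2r}^2\big),\]
and \eqref{stat} follows.

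{\em Step 2.} Pass to a subsequence along which the upper limit on the left of the statement is attained. Let $t_n$ be uniformly distributed on $(-\tau r^2+\sqrt{\mu_n},-\sqrt{\mu_n})$. For $|s|<\mu_n^{-1/2}$ put
\[Z_n(s,x)=v_n(t_n+\mu_ns,x),\qquad W_n(s,x)=y_n(t_n+\mu_ns,x),\]
and extend these functions by zero to other values of $s$. For $|s|<\mu_n^{-1/2}$ we have $\partial_sZ_n-XZ_n=\mu_n\cD Z_n$. Hence, for $\kappa\in C_c^\infty(\R\times U_{2r})$ and large $n$,
\[\cK(\kappa Z_n)=F_0+\dv_uF_1,\qquad|F|\le c_\kappa(1+|\nabla_uZ_n|)\,\mathbf 1_{\mathrm{supp}\,\kappa}.\]
By \eqref{cacc}, $\E\|F\|_{L^2}^2$ is bounded in $n$. By Lemma \ref{lem:kin} and the equation, the norms of $\kappa Z_n$ in $L^2_sH^{1/4}_x$ and of $\partial_s(\kappa Z_n)$ in $L^2_sH_x^{-1}$ have bounded second moments. The Aubin--Lions lemma shows that the laws of $Z_n$ are tight in $L^2_{loc}(\R\times U_{2r})$.

Along a further subsequence, $(t_n,Z_n)$ converges in law to some $(t_\infty,Z)$, and $W_n$ converges in law to $W=G(t_\infty,Z,\dd)$. Since $\partial_sZ=XZ$ and $\dd$ is a first integral, $W(s,\cdot)=g\circ\phi_s$ for a random bounded function $g$. For fixed $s$, the laws of $t_n$ and $t_n+\mu_ns$ differ by $O(\mu_n)$ in total variation. Therefore $W$ is stationary in $s$, and \eqref{stat} applies to $g$.

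The functions $W_n$ are uniformly bounded, so
\[\lim_n\fint_{\cT_r}\|y_n-\langle y_n\rangle_r\|^2_{4,r}\,dt=\lim_n\E\int_0^1\|W_n-\langle W_n\rangle_r\|_{4,r}^2\,ds=\E\|g-\langle g\rangle_r\|^2_{4,r}.\]
On the other hand, by lower semicontinuity,
\[\E\|\nabla_ug\|^2_{2,2r}\le\liminf_n\E\int_0^1\|\nabla_uW_n\|^2_{2,2r}\,ds\le\limsup_n\fint_{\cT_r}\|\nabla_uy_n\|_{2,2r}^2\,dt.\qedhere\]
\end{proof}

Next we run De Giorgi's iteration twice. The first run is scale invariant, but controls the solutions only in measure. The second has constants that depend on $r$, and turns that control into a pointwise bound. We use Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}: if $p,\epsilon>0$, and if $f\geq0$ is nonincreasing and satisfies $(k'-k)^pf(k')\le Kf(k)^{1+\epsilon}$ for $k'>k\ge k_0$, then $f$ vanishes at every point larger than $k_0+K'f(k_0)^{\epsilon/p}$, where $K'=K'(K,p,\epsilon)$.

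\begin{Lemma}\label{lem:DG}
There is $\epsilon_0>0$, independent of $r$, with the following property. Let $v_n\le1$ be uniformly bounded solutions in $Q_{4r}$, with masses $\mu_n\to0$, such that
\[\limsup_{n\to\infty}|\{v_n>0\}\cap Q_r|\le\epsilon_0|Q_r|.\]
Then $v_n\le1/2$ on $Q_{r/2}$ for all large $n$.
\end{Lemma}

\begin{proof}
Let $\beta=\beta_1(t/r^2)+\beta_2(\dd/r)$, where $\beta_1,\beta_2$ are fixed smooth functions with values in $[0,1]$, chosen so that $\beta=0$ on $Q_{r/2}$ and $\beta\ge1$ on $Q_{4r}\setminus Q_{3r/4}$. For $k\ge0$ put
\[y=(v_n-\beta-k)_+,\qquad f_n(k)=|\{y>0\}|/|Q_r|.\]
Then $0\le y\le1$, and $y$ vanishes outside $Q_{3r/4}$. We have $X\beta=0$, and $\nabla_uv_n=\nabla_uy+\nabla_u\beta$ on $\{y>0\}$. Therefore
\begin{equation}\label{sub}
\begin{aligned}
(\partial_t-\mu_n^{-1}X)\,y^2&=2y\,(\cD v_n-\partial_t\beta)\\
&\le\dv_u(y\,a\nabla_uv_n)-\frac{a_0}2|\nabla_uy|^2+c\,\Theta\,\mathbf 1_{\{y>0\}},
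\end{aligned}
\end{equation}
where $\Theta=r^{-2}(1+|\nabla\dd|^2)$. By \eqref{tubes}, $\|r^2\Theta\|_{36,r}\le c$. Integrating \eqref{sub} and using H\"older's inequality, we get
\begin{equation}\label{energy}
\sup_{t\in\cT_r}\|y\|_{2,r}^2+r^2\fint_{\cT_r}\|\nabla_uy\|_{2,r}^2\,dt\le c\,f_n(k)^{35/36}.
\end{equation}

{\em First iteration.} Let $f=\limsup_nf_n$. Proposition \ref{prop:PS} and \eqref{energy} give
\[\limsup_n\fint_{\cT_r}\|y\|^2_{4,r}\,dt\le c\,f(k)^{35/36}.\]
Since $\langle y^3\rangle_r\le\|y\|_{4,r}^2\|y\|_{2,r}$, another use of \eqref{energy} yields
\[(k'-k)^3f(k')\le c\,f(k)^{35/24},\qquad k'>k\ge0 .\]
Here $c$ does not depend on $r$, and $f(0)\le\epsilon_0$. For a small $\epsilon_0$, Stampacchia's lemma gives $f(1/4)=0$. That is, $f_n(1/4)\to0$.

{\em Second iteration.} Now fix $n$ and set $g(s,x)=y^2(\mu_ns,x)$. Multiplying \eqref{sub} by $\mu_n$, we obtain $\cK g\le F_0+\dv_uF_1$, where
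\[F_0=c\mu_n\Theta\mathbf 1_{\{y>0\}}+g-\la\langle Au,\nabla_ug\rangle,\qquad F_1=\mu_n\,y\,a\nabla_uv_n-\nabla_ug .\]
Thus $|F|\le c(|\nabla_uy|+\Theta\mathbf 1_{\{y>0\}})$. Both sides of the second estimate in Lemma \ref{lem:kin} are $L^2$ norms in time, so $\mu_n$ cancels when we return to the variable $t$. By \eqref{energy} and H\"older's inequality,
\[\int_{\cT_r}\|y^2\|^2_{L^{16/7}}\,dt\le c_r\,f_n(k)^{17/18},\]
with $c_r$ independent of $n$. Also $\int y^{9/2}dx\le\|y^2\|^2_{L^{16/7}}(\int y^4dx)^{1/8}$, and $y^4\le y^2$. With \eqref{energy} this gives
\[(k'-k)^{9/2}f_n(k')\le c_r\,f_n(k)^{17/16}.\]
Since $f_n(1/4)\to0$, Stampacchia's lemma gives $f_n(1/2)=0$ for large $n$. The claim follows from the continuity of $v_n$.
\end{proof}

\begin{Theorem}\label{thm:osc}
There are $c,\nu>0$ with the following property. For all $0<r'\le r\le r_1$ there is $\mu_0=\mu_0(r',r)>0$ such that every solution in $Q_r$ with $\mu\le\mu_0$ satisfies
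\[\osc_{Q_{r'}}v\le c\,(r'/r)^\nu\osc_{Q_r}v .\]
\end{Theorem}

\begin{proof}
Fix $r$. Let $0\le v_n\le1$ be solutions in $Q_{4r}$, with masses $\mu_n\to0$. By Lemma \ref{lem:log}, we may assume that they satisfy \eqref{mass}. For $\delta<1/16$, consider
\[y_n=\Big(\log\frac1{8(v_n+\delta)}\Big)_+ .\]
At each time in $\cT_r$, this function vanishes on a fixed fraction of $U_r$. Hence $\|y_n\|_{4,r}\le c\|y_n-\langle y_n\rangle_r\|_{4,r}$. By Proposition \ref{prop:PS} and \eqref{log}, $\limsup_n\fint_{Q_r}y_n^2\le c\log(2/\delta)$, and so
\[\limsup_{n\to\infty}\frac{|\{v_n<\delta\}\cap Q_r|}{|Q_r|}\le\frac{c\log(2/\delta)}{\log^2(16\delta)} .\]
Fix $\delta$, independently of $r$ and of the sequence, so that the right side is at most $\epsilon_0$. Lemma \ref{lem:DG}, applied to $1-v_n/\delta$, gives $v_n\ge\delta/2$ on $Q_{r/2}$ for large $n$.

The sequence was arbitrary. Hence, for $\mu$ below a threshold depending only on $r$, every solution in $Q_{4r}$ satisfies
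\[\osc_{Q_{r/2}}v\le(1-\delta/2)\osc_{Q_{4r}}v.\]
We apply this at the finitely many scales $8^{-j}r$ between $r'$ and $r$.
\end{proof}

\section{The averaging limit}\label{sec:av}

\subsection{The limiting semigroup}

We denote by $(\cdot,\cdot)$ the scalar product of $L^2(\R^4)$. The space of Sobolev first integrals and the averaged form are
\[\cF=\{g\in L^2(\R^4):\ \nabla_ug\in L^2,\ Xg=0\},\]
\[\cE(\rho,g)=\int\Big(\frac12\langle a\nabla_u\rho,\nabla_ug\rangle-\rho\,\langle b,\nabla_ug\rangle\Big)dx .\]
The condition $Xg=0$ is meant in the sense of distributions. It is equivalent to $g\circ\phi_s=g$ a.e., for every $s$. Let $\cH$ be the closure of $\cF$ in $L^2(\R^4)$. Since $b$ does not depend on $u$, we have $\cE(g,g)=\frac12\int\langle a\nabla_ug,\nabla_ug\rangle dx$. So $(\cE,\cF)$ is a closed, accretive, sectorial form on $\cH$. Let $T_t$ be the associated contraction semigroup, and $\cL$ its generator. Thus $\rho_t=T_t\rho$ solves the projected Fokker--Planck equation
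\begin{equation}\label{FP}
\rho_t\in\cF,\qquad\frac d{dt}(\rho_t,g)+\cE(\rho_t,g)=0\quad\text{for all }g\in\cF,\ t>0 .
\end{equation}

The space $\cF$ is stable under truncation. By Corollary \ref{cor:infty}, it contains the functions $\eta_{R,K}=\eta_R\,\chi(|u|/K)$, for $R>3K$ large. We can therefore choose a sequence of bounded, compactly supported functions $g_i\in\cF$ that is dense in $\cH$. By Lemma \ref{lem:frame}, $g_i\in H^1(\R^4)$.

\begin{Definition}
The {\em identification map} is $\Pi=(g_1,g_2,\dots):\R^4\to\R^{\mathbb N}$. We denote by $\cG$ the $\sigma$-algebra generated by $\Pi$ and the null sets.
\end{Definition}

The functions $\eta_{R,K}F(g_1,\dots,g_k)$, with $F$ bounded and Lipschitz, belong to $\cF$ and are dense in $L^2(\cG)$. Hence $\cH=L^2(\cG)$, and $\cG$ does not depend on the choice of the $g_i$. The bounded sets $\{\eta_{R,K}=1\}$ belong to $\cG$ and exhaust $\R^4$. So, for $f$ bounded or square integrable, the conditional expectation $\bar f$ of $f$ given $\cG$, with respect to Lebesgue measure, is well defined.

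The first step of the next proof follows the elliptic case \cite{BGW,BHN,FS}.

\begin{Proposition}\label{prop:L2}
The semigroup $T_t$ extends to a positive, mass preserving contraction semigroup on $L^1(\cG)$, and for every $t\geq0$
\begin{align}
&\lim_{\mu\to0}\|T^\mu_t\rho-T_t\rho\|_{L^1}=0,&&\rho\in L^1(\cG),\label{L1}\\
&\lim_{\mu\to0}\Big\|\int_0^tT^\mu_sf\,ds\Big\|_{L^2}=0,&&f\in L^2,\ \bar f=0.\label{perp}
\end{align}
\end{Proposition}

\begin{proof}
{\em Step 1: resolvents.} Let $G^\mu=\int_0^\infty e^{-t}T^\mu_t\,dt$. For $f\in C^\infty_c$, the function $v_\mu=G^\mu f\in L^2$ is a smooth solution of $v_\mu-L^\star_\mu v_\mu=f$. Let $\kappa_R=\chi(|u|/R)\chi(|q|/R^2)$. The functions $X\kappa_R$, $\nabla_u\kappa_R$ and $D_u^2\kappa_R$ tend to zero uniformly as $R\to\infty$. Multiplying the equation by $\kappa_Rv_\mu$, then by $\kappa_Rg$ with $g\in\cF$, and letting $R\to\infty$, we get $\nabla_uv_\mu\in L^2$ and
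\begin{equation}\label{res}
(v_\mu,v_\mu)+\cE(v_\mu,v_\mu)=(f,v_\mu),\qquad(v_\mu,g)+\cE(v_\mu,g)=(f,g).
\end{equation}
So $v_\mu$ and $\nabla_uv_\mu$ are bounded in $L^2$, and the equation shows that $Xv_\mu\to0$ in distributions. Any weak limit $v$ belongs to $\cF$ and satisfies the second identity in \eqref{res}. Hence $v=(1-\cL)^{-1}\bar f$. The first identity holds for $v$ too, so the norms converge and the convergence is strong. By density,
\begin{equation}\label{resconv}
G^\mu f\to(1-\cL)^{-1}\bar f\quad\text{in }L^2,\qquad f\in L^2 .
\end{equation}
This implies \eqref{perp}, since $\int_0^tT^\mu_sf\,ds=\int_0^tT^\mu_sG^\mu f\,ds+G^\mu f-T^\mu_tG^\mu f$.

{\em Step 2: semigroups.} For $\rho\in D(\cL^2)$, put $y_\mu(t)=G^\mu(1-\cL)T_t\rho$. By \eqref{resconv}, $y_\mu(t)\to T_t\rho$. Moreover, both $y_\mu'(t)$ and $L^\star_\mu y_\mu(t)=y_\mu(t)-(1-\cL)T_t\rho$ converge to $\cL T_t\rho$. These limits are locally uniform in $t$. Duhamel's formula gives $T^\mu_t\rho\to T_t\rho$ in $L^2$, and this extends to all $\rho\in\cH$. In particular, $T_t$ is positive and does not increase the $L^1$ norm.

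{\em Step 3: conservation of mass.} Let $\rho\in\cH$ be a probability density, and let $v=(1-\cL)^{-1}\rho$. Then $v\ge0$ and $\int v\,dx\le1$. Write $\chi_K=\chi(|u|/K)$. An integration by parts gives
\[(v-\rho,\eta_{R,K})=-\cE(v,\eta_{R,K})=\int v\,\eta_R\,\cD\chi_K\,dx+O\big(\|\nabla_u\eta_R\|_{L^2(|u|<3K)}\big).\]
Let $R\to\infty$, using Corollary \ref{cor:infty}, and then $K\to\infty$, using $|\cD\chi_K|\le c/K$. We obtain $\int v\,dx=1$. Since $\int T_t\rho\,dx$ is nonincreasing in $t$, it equals $1$ for all $t$. Scheff\'e's lemma now gives \eqref{L1} for $\rho$. The general case follows by linearity and density.
\end{proof}

\subsection{The sets collapsed by $\Pi$}

Along the flow, the direction of $u$ turns at the rate $\la(q)\ge\inf\la>0$. So the plane $\{u=(\sqrt{2E},0)\}$ is a global section of the energy level $\{H=E\}$, for every $E>0$. The return map $F_E$ is a diffeomorphism of $\R^2$, and it preserves the measure $\la\,dq$. A measurable first integral $g$ has a trace $g_E$ on this section for almost every $E$.

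We call a rectifiable Jordan curve $\gamma\subset\R^2$ {\em periodic} if $F_E^k(\gamma)=\gamma$ for some $k\ge1$. Its orbit under the flow is an invariant torus, possibly with self-intersections. Two points of $\R^2$ are in the same {\em zone} at energy $E$ if no periodic curve has exactly one of them in its interior. Thus a chaotic sea with its islands removed lies in a single zone, as long as no periodic curve divides it.

\begin{Theorem}\label{thm:zones}
For almost every $E>0$ there is a null set $\mathcal N_E\subset\R^2$ such that $\Pi_E$ is constant on $Z\setminus\mathcal N_E$, for every zone $Z$ at energy $E$. The same is true of every $\cG$-measurable function.
\end{Theorem}

\begin{proof}
Let $g=g_i\in H^1(\R^4)$. In flow box coordinates $(q,E,s)$, it does not depend on $s$. Hence, for almost every $E$, the function $g_E$ belongs to $H^1(\R^2)$, has compact support, and is invariant under $F_E$. By the coarea formula, for almost every $k>0$ the sets $\{\pm g_E>k\}$ have finite perimeter. Let $D$ be one of them. It is bounded and invariant, up to null sets.

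We use the structure theorem for planar sets of finite perimeter \cite[Corollary 1]{ACMM}. The outer boundaries of the indecomposable components of $D$, and the boundaries of their holes, form a uniquely determined countable family of rectifiable Jordan curves $\gamma_j$. Their lengths add up to the perimeter of $D$, and
\begin{equation}\label{jordan}
\mathbf 1_D=\sum_j\pm\mathbf 1_{\mathrm{int}\,\gamma_j}\quad\text{a.e.}
\end{equation}
Diffeomorphisms preserve essential boundaries and sets of zero length, and hence preserve indecomposability. Therefore $F_E$ permutes the curves $\gamma_j$. All the iterates of a given $\gamma_j$ lie in a bounded set and enclose the same flux $\int\la\,dq$. By the isoperimetric inequality their lengths are bounded below, so only finitely many of them are distinct. Thus every $\gamma_j$ is periodic.

By \eqref{jordan}, $\mathbf 1_D$ is constant on each zone, outside a single null set. It remains to take the union of these null sets over $i$, over the two signs, and over a countable dense set of admissible levels $k$. The last claim follows because a $\cG$-measurable function is almost everywhere a function of $\Pi$.
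\end{proof}

\section{The Smoluchowski--Kramers limit}\label{sec:sk}

We can now state and prove the main result. We normalize the total variation norm so that it agrees with the $L^1$ norm on densities.

\begin{Theorem}\label{thm:main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $C$ be a twist curve. Let $q_\mu$ solve \eqref{main}, with $q_0\in C$ and $p_0\in\R^2$, and put $x_\mu=(q_\mu,\mu\dot q_\mu)$.
\begin{enumerate}
\item There is a unique family of probability densities $\rho_t\in L^1(\cG)$, $t>0$, such that $\rho_{t+s}=T_s\rho_t$ for all $s,t>0$, and $\lim_{t\downarrow0}\int_U\rho_t\,dx=1$ for every neighborhood $U$ of $C\times\{0\}$.
\item For every $t>0$, the law of $x_\mu(t)$ converges to $\rho_t\,dx$ in total variation, as $\mu\to0$.
\item For $0<t_0<T$, the process $\Pi(x_\mu)$ has a continuous modification on $[t_0,T]$, which converges weakly in $C([t_0,T];\R^{\mathbb N})$. The limit is the Markov process $Y$ determined by
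\begin{equation}\label{fdd}
\E\prod_{i=1}^kF_i(Y(t_i))=\int f_k\,T_{t_k-t_{k-1}}\big(\cdots f_2\,T_{t_2-t_1}(f_1\rho_{t_1})\big)\,dx,
\end{equation}
where $0<t_1<\dots<t_k$, the $F_i$ are bounded Borel functions, and $f_i=F_i\circ\Pi$.
\item For every bounded Borel function $f$ on $\R^4$,
\[\lim_{\mu\to0}\E\sup_{t\le T}\Big|\int_0^t(f-\bar f)(x_\mu(s))\,ds\Big|=0.\]
If $\bar f=F\circ\Pi$, then $\int_0^\cdot f(x_\mu(s))\,ds$ converges weakly in $C([0,T])$ to $\int_0^\cdot F(Y(s))\,ds$.
\end{enumerate}
If $\la$ is real analytic, the assumption on $q_0$ holds for almost every $q_0\in\R^2$.
\end{Theorem}

\begin{proof}
The last sentence is Lemma \ref{lem:generic}.

{\em Parts 1 and 2.} Let $p^\mu_t(x,\cdot)$ be the transition probability of \eqref{sde}, and let $m^\mu_t$ be the law of $x_\mu(t)$. Fix $t>0$. We apply Theorem \ref{thm:osc}, with outer radius $\min(r_1,\sqrt{t/2})$, to the solutions $v(s,x)=\int f(x')\,p^\mu_{t+s}(x,dx')$, where $f$ is continuous and $|f|\le1$. The threshold $\mu_0$ does not depend on $f$. Hence, for each small $r$ and all sufficiently small $\mu$,
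\[\|p_t^\mu(x,\cdot)-p^\mu_{t-s}(x',\cdot)\|_{TV}\le c_t\,r^\nu,\qquad x,x'\in U_r,\quad0\le s<\tau r^2 .\]
The initial point $(q_0,\mu p_0)$ lies in $U_r$ for small $\mu$. We integrate in $x'$ against a probability density $\rho\in L^1(\cG)$, and use \eqref{L1}. This gives
\begin{equation}\label{key}
\limsup_{\mu\to0}\|m^\mu_t-T_{t-s}\rho\|_{TV}\le c_t\,r^\nu+2\int_{\R^4\setminus U_r}\rho\,dx,\qquad0\le s<\tau r^2 .
\end{equation}
Since $(r-\dd)_+\in\cF$, the density $\rho^r=\mathbf 1_{U_r}/|U_r|$ is $\cG$-measurable. Take $\rho=\rho^r$ and $s=0$ in \eqref{key}, and let $r\to0$. We see that $m_t^\mu$ is Cauchy in total variation as $\mu\to0$, and that its limit has the density
\[\rho_t=\lim_{r\to0}T_t\rho^r\quad\text{in }L^1(\cG).\]
In particular, $\rho_{t+s}=T_s\rho_t$.

Next, fix a small $r$. Let $0\le f\le1$ be continuous, equal to $0$ on $U_r$ and to $1$ outside $U_{2r}$. Extend $v(t,x)=\int f(x')\,p^\mu_t(x,dx')$ by zero to $t<0$. It is a distributional solution in $\R\times U_r$, and hence a smooth one. For small $t$, put $r'=(2t/\tau)^{1/2}$. The cylinder $(t-\tau r'^2,t]\times U_{r'}$ contains points where $v=0$. So Theorem \ref{thm:osc}, translated in time, gives
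\[\int f\rho_t\,dx=\lim_{\mu\to0}v(t,q_0,\mu p_0)\le c\,(r'/r)^\nu .\]
This tends to zero with $t$. Thus $\rho_t$ concentrates on $C\times\{0\}$.

Finally, let $\rho'_t$ be another family as in part 1. Take $\rho=\rho'_s$ in \eqref{key}, so that $T_{t-s}\rho=\rho'_t$. Letting $s\to0$ and then $r\to0$, we get $\rho_t'=\rho_t$.

{\em Part 3.} Multiplication by $f_i$ preserves $L^1(\cG)$. So the Markov property, part 2 and \eqref{L1} show that $\E\prod_if_i(x_\mu(t_i))$ converges to the right side of \eqref{fdd}. It remains to prove that each coordinate $g_i(x_\mu)$ has a continuous modification, and that these modifications are tight.

Shift time so that $t_0$ becomes $0$. Let $\mathbf E$ denote integration with respect to the $\sigma$-finite law of the stationary solution of \eqref{sde} with Lebesgue marginals. The law of our process is absolutely continuous with respect to it. By part 2, for small $\mu$ the initial law is arbitrarily close in total variation to a fixed bounded density. Hence it is enough to have estimates under $\mathbf E$ that are uniform in $\mu$.

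For $g\in C_c^\infty$, It\^o's formula for the process and for its time reversal gives the Lyons--Zheng decomposition \cite{LZ}
\[g(x_\mu(t))-g(x_\mu(0))=\frac{M_t}2-\frac{\hat M_T-\hat M_{T-t}}2+\int_0^t\big(\mu^{-1}Xg+\langle b,\nabla_ug\rangle\big)(x_\mu(s))\,ds.\]
Here $M$ and $\hat M$ are the stochastic integrals of $\sigma^\star\nabla_ug$ along the two processes, against their driving Brownian motions. For the stochastic integral $M^f$ of any $f:\R^4\to\R^2$ along either process, stationarity and the Burkholder--Davis--Gundy inequality give
\[\mathbf E\sup_{t\le T}|M^f_t|^2\le cT\|f\|_{L^2}^2,\qquad\mathbf E|M_t^f-M^f_s|^4\le c\,|t-s|^2\|f\|^4_{L^4}.\]
By the first bound and mollification, the decomposition extends to the compactly supported function $g_i\in H^1$, and it defines a continuous modification. Since $Xg_i=0$, the singular term is absent. The remaining time integral is bounded in $H^1(0,T)$, in mean square. Split $\sigma^\star\nabla_ug_i$ into a function in $L^2\cap L^4$ and a remainder that is small in $L^2$. The two bounds and Kolmogorov's criterion then give tightness.

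{\em Part 4.} An initial time interval $[0,t_0]$ contributes at most $2t_0\|f\|_\infty$. By part 2, the expected time spent outside a large bounded set $D\in\cG$ is small, in the limit $\mu\to0$. So we may replace $f-\bar f$ by $g=\mathbf 1_D(f-\bar f)$, which is in $L^2$ and satisfies $\bar g=0$. As in part 3, we may work under $\mathbf E$. By \eqref{perp},
\[\mathbf E\Big|\int_0^tg(x_\mu(s))\,ds\Big|^2=2\int_0^t\Big(\int_0^sT^\mu_{s'}g\,ds',\,g\Big)ds\to0 .\]
The integrals are Lipschitz in $t$, uniformly in $\mu$, so the convergence is uniform in $t\le T$. This proves the first claim. If $F$ is bounded and continuous, the second claim follows from part 3. In general, we approximate $F$ by bounded continuous functions, in $L^1$ of the image under $\Pi$ of the measure $(\int_0^T\rho_t\,dt)\,dx$. Part 2 controls the error as $\mu\to0$.
\end{proof}

\begin{Remark}{\em
\begin{enumerate}
\item The limit depends neither on $p_0$ nor on the position of $q_0$ on $C$. By part 1, different twist curves give different families $\rho_t$.
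\item The limiting momentum is almost surely nonzero at each $t>0$. The particle therefore travels a distance of order one in a time of order $\mu$, and $q_\mu$ is not tight in $C([0,T];\R^2)$. This is why the convergence of paths is stated for $\Pi(x_\mu)$ and for time integrals.
\item A friction $-\epsilon\dot q_\mu$ in \eqref{main} adds the drift $-(\epsilon/\mu)u_\mu$ to \eqref{sde}. By Girsanov's theorem and Pinsker's inequality, this changes the law of the path on $[0,T]$ by $O(\epsilon/\mu)$ in total variation. Hence Theorem \ref{thm:main} holds, with the same limit, for every friction $\epsilon=o(\mu)$.
\end{enumerate}}
\end{Remark}

\end{document}
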